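% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title A short proof of the simplicity of generic character sheaves over $\bold k[\epsilon]/(\epsilon^r)$\endtitle
\rightheadtext{Simplicity of generic character sheaves}
\endtopmatter
\document

\head Introduction\endhead

\subhead 0.1\endsubhead
We work over an algebraic closure $\bold k$ of $\bold F_p$, with $\bar{\bold Q}_l$-sheaves, $l\ne p$. Throughout, $G$ is a connected reductive group of dimension $\Delta$ and $B=TU$ is a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. The Lie algebra of $G$ decomposes as $\frak g=\frak n^-\oplus\frak t\oplus\frak n$, where $\frak t$, $\frak n$ and $\frak b=\frak t\oplus\frak n$ belong to $T$, $U$ and $B$, and $\frak n^-$ is the sum of the negative root spaces.

For $r\ge1$, the points of $G,B,T,U$ over $\bold k[\epsilon]/(\epsilon^r)$ form algebraic groups $G_r,B_r,T_r,U_r$ over $\bold k$. Write $d:B_r\to T_r$ for the projection along $U_r$. The variety
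$$\tilde G_r=\{(B_rx,g)\in(B_r\backslash G_r)\times G_r;\ xgx^{-1}\in B_r\}$$
maps to $G_r$ by $\pi(B_rx,g)=g$ and to $T_r$ by $h(B_rx,g)=d(xgx^{-1})$. Thus a local system $\Cal F$ of rank $1$ on $T_r$ gives a complex
$$L=\pi_!h^*\Cal F$$
on $G_r$, the sheaf version of a principal series character. For $r=1$ the map $\pi$ is proper and small, so that $L[\Delta]$ is perverse \cite{L1}. For $r\ge2$ this argument is not available.

\subhead 0.2\endsubhead
Lusztig conjectured that for $r\ge2$ and generic $\Cal F$, a shift of $L$ is still an intersection cohomology complex \cite{L2, 8(a)}. Under restrictions on $p$, he proved in \cite{L3, Theorem 4.7} that $L[r\Delta]$ is simple perverse for $r=2,4$. For $r=3$ he proved that ${}^pH^i(L[r\Delta])$ is zero for $i>0$ and simple for $i=0$. He replaced $L$ by a complex $K$ modelled on G\'erardin's representations \cite{Ge}, and computed the Fourier--Deligne transform of $K$ along the fibres of $G_r\to G$ from the Campbell--Baker--Hausdorff formula. Kim \cite{Ki} extended the comparison of $L$ with $K$ to all $r\le p$. Chen \cite{Ch} studied $K$ for even $r$ over more general local rings and extended Lusztig's argument for $r=2$ to them.

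The conjecture was proved for all $r$ by Bezrukavnikov and Chan \cite{BC}, as a case of a much more general theorem: generic parabolic induction is a $t$-exact equivalence between certain subcategories of equivariant derived categories. Their proof uses convolution idempotents, a geometric Mackey formula, a support theorem for the Harish-Chandra transform, a comparison of $!$- and $*$-functors, and Artin's theorem. Ivanov, Nie and Yu \cite{INY} apply the same strategy to complexes generalizing $K$.

In this paper we prove directly that {\it $L[r\Delta]$ is a simple perverse sheaf for every $r\ge2$ and every generic $\Cal F$}. See 1.2 for the hypotheses and Theorem 3.4 for the statement, which contains both parts of Lusztig's theorem. We need neither the Campbell--Baker--Hausdorff formula nor the steps of \cite{BC} just listed. Apart from base change and the projection formula, the sheaf theory we use is collected in 0.3. Its only deep item is Laumon's theorem on the Fourier transform, on which \cite{L3} and \cite{BC} also rely.

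The plan of passing from $L$ to $K$ and applying Laumon's theorem is Lusztig's. We carry out both halves differently. First, we never compute a Fourier transform of $K$ in coordinates. We pull $K$ back along translation by an abelian normal subgroup, and recognize the result as a Fourier transform by one base change (2.1). This is a sheaf version of Clifford's theorem on induction from the stabilizer of a character; for unipotent groups, reductions in the same spirit occur in \cite{BD}. We apply it once if $r$ is even and twice if $r$ is odd. Second, \cite{L3, 4.1} and \cite{Ki} join $L$ to $K$ by a chain of about $r$ varieties. We keep only the middle one and reach each end by a single integration over affine spaces. These two integrations are modelled on \cite{L3, 4.2, 4.4}. No result of the papers discussed above is used in the proof.

\subhead 0.3. Notation\endsubhead
We write $\Cal D(X)$ for the bounded constructible derived category of a variety $X$, and we omit Tate twists. Fix a nontrivial character of $\bold F_p$. For a function $\phi:X\to\bold k$, let $\Cal L_\phi$ be the corresponding Artin--Schreier local system of rank $1$, so that $\Cal L_{\phi+\phi'}\cong\Cal L_\phi\otimes\Cal L_{\phi'}$. We use the following standard facts.

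(a) If $\phi$ is a nonconstant affine linear function on an affine space $X$, then $H^*_c(X,\Cal L_\phi)=0$. If $\rho$ is a smooth morphism whose fibres are affine spaces of dimension $\nu$, then $\rho_!\bar{\bold Q}_l\cong\bar{\bold Q}_l[-2\nu]$.

(b) Let $\tau:X'\to X$ be smooth and surjective with connected fibres of dimension $s$. Then $M\in\Cal D(X)$ is simple perverse if and only if $\tau^*M[s]$ is. Direct image under a closed imbedding preserves simple perverse sheaves. A local system of rank $1$ on a smooth connected variety $X$, shifted by $\dim X$, is simple perverse. See \cite{BBD, 4.2.4--4.2.6, 4.3}.

(c) Let $E$ be a finite dimensional vector space with dual $E^*$ and pairing $\kappa:E\times E^*\to\bold k$. Let $p_1,p_2$ be the projections from $E\times E^*\times X$ to $E\times X$ and $E^*\times X$. The Fourier--Deligne transform
$$\Phi:\Cal D(E^*\times X)\to\Cal D(E\times X),\qquad\Phi(M)=p_{1!}(p_2^*M\otimes\Cal L_\kappa)[\dim E],$$
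takes simple perverse sheaves to simple perverse sheaves \cite{La, 1.3.2.3}.

\head 1. The complexes $K_H$\endhead

\subhead 1.1\endsubhead
Fix $r\ge2$ and put $m=\lfloor r/2\rfloor$, $n=r-m$. For $1\le i\le r$ let $G^i$ be the kernel of $G_r\to G_i$, and let $B^i,T^i,U^i$ be its intersections with $B_r,T_r,U_r$.

Regard $G$ as a group of matrices. For $i<r$, an element of $G^i$ has the form $1+\epsilon^iX+\dots$ with $X\in\frak g$. We call $X$ its {\it leading term}; it identifies $G^i/G^{i+1}$ with $\frak g$. If $x\in G^i$ and $y\in G^j$ have leading terms $X$ and $Y$, then multiplying matrices gives
$$xyx^{-1}y^{-1}=\cases 1&\text{if }i+j\ge r,\\ 1+\epsilon^{r-1}[X,Y]&\text{if }i+j=r-1.\endcases\tag a$$
Since $2n\ge r$, the normal subgroup
$$V=G^n=\{1+\epsilon^nY_n+\dots+\epsilon^{r-1}Y_{r-1};\ Y_i\in\frak g\}$$
is a vector space, on which $G_r$ acts linearly by conjugation. The decomposition of $\frak g$ gives $V=V^-\oplus T^n\oplus U^n$. Put
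$$S=T_rG^m,\qquad C=B_r\cap S=T_rU^m.$$
By (a), $G^m$ acts trivially on $V$. Hence $S$ preserves the three summands of $V$ and acts trivially on $T^n$.

\subhead 1.2\endsubhead
Let $f_n,\dots,f_{r-1}$ be linear forms on $\frak t$, extended to $\frak g$ by zero on $\frak n^-\oplus\frak n$. Put $f=f_{r-1}$ and define $\chi\in V^*$ by
$$\chi(1+\epsilon^nY_n+\dots+\epsilon^{r-1}Y_{r-1})=f_n(Y_n)+\dots+f_{r-1}(Y_{r-1}).$$
From now on we assume that $\Cal F$ is {\it generic}, in the sense that these forms can be, and have been, chosen with the following two properties.

(a) {\it The inverse image of $\Cal F$ under the multiplication $T_r\times T^n\to T_r$ is isomorphic to $\Cal F\boxtimes\Cal L_\chi$.}

(b) {\it The stabilizer of $f$ in $G$ is $T$, and $\{X\in\frak g;\ f([X,\frak g])=0\}=\frak t$.}

We impose no further condition on $p$.

These assumptions hold in the setting of \cite{L3, 1.2, 1.4, 4.1}. There $p\ge r$, and
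$$(t,Y_1,\dots,Y_{r-1})\mapsto te^{\epsilon Y_1}\cdots e^{\epsilon^{r-1}Y_{r-1}}$$
is an isomorphism of groups $T\times\frak t^{r-1}\to T_r$ under which $\Cal F=\Cal E\boxtimes\Cal L_{f_1}\boxtimes\dots\boxtimes\Cal L_{f_{r-1}}$, with $\Cal E$ of rank $1$. The last $m$ factors make up $T^n$, so (a) holds. Moreover $f_i=\langle A_i,\cdot\rangle$, where $A_i\in\frak t$ and $\langle\,,\rangle$ is a nondegenerate invariant form. So (b) says that the centralizers of $A_{r-1}$ in $G$ and in $\frak g$ are $T$ and $\frak t$. This is the hypothesis that $A_{r-1}$ is regular semisimple, as it is understood in \cite{L3} (see 4.2 and 4.3 there).

\subhead 1.3\endsubhead
The group $G_r$ acts on $V^*$ on the right, by $\xi_x(v)=\xi(xvx^{-1})$. By 1.1, $S$ fixes $\chi$. Let $\Lambda\subset V^*$ be the affine space of linear forms which agree with $\chi$ on $B^n$. Its dimension is $\nu=m\dim U$. We prove:

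(a) {\it The map $Sx\mapsto\chi_x$ is a closed imbedding $S\backslash G_r\to V^*$. It restricts to an isomorphism $C\backslash B_r\to\Lambda$.}

Suppose that $\chi_x=\chi$. Restricting to $G^{r-1}=\frak g$ and using 1.2(b), we get $x\in T_rG^1$. Assume that $x=tx'$, where $t\in T_r$ and $x'\in G^i$ has leading term $X$, with $1\le i<m$. For $Y\in\frak g$ the element $v=1+\epsilon^{r-1-i}Y$ lies in $V$, and 1.1(a) gives
$$0=\chi_{x'}(v)-\chi(v)=f([X,Y]).$$
Hence $X\in\frak t$ and $x\in T_rG^{i+1}$. By induction, $x\in S$.

The same test applies to a tangent vector $X=\sum_j\epsilon^jX_j$ of $G_r$ at $1$ which is not tangent to $S$. If $i<m$ is the first index with $X_i\notin\frak t$, then the derivative of $x\mapsto\chi_x(1+\epsilon^{r-1-i}Y)$ along $X$ is $f([X_i,Y])$, which is nonzero for some $Y$. Thus $S\backslash G_r$ maps isomorphically onto the orbit of $\chi$.

Orbits of a unipotent group on an affine variety are closed \cite{Bo, 4.10}. The orbits of $\chi$ under $BG^1$ and $B_r$ are its orbits under $UG^1$ and $U_r$, so they are closed. As $BG^1\backslash G_r=B\backslash G$ is complete, the $G_r$-orbit is closed too. Finally, the $B_r$-orbit lies in $\Lambda$, because $B_r$ acts trivially on $B^n/U^n$. It is closed and isomorphic to $C\backslash B_r=T_m\backslash B_m$, which has dimension $\nu$. So it equals $\Lambda$, and (a) follows.

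\subhead 1.4\endsubhead
Consider the closed connected subgroups
$$Q=B_rV,\qquad P=CV.$$
Both $B_r$ and $P$ lie between $C$ and $Q$. Also $P\subset S$, with equality when $r$ is even.

Multiplication $B_r\times V^-\to Q$ is an isomorphism of varieties. We extend $d$ to a morphism $d:Q\to T_r$ by $d(bv^-)=d(b)$ for $b\in B_r$, $v^-\in V^-$. On $V$ this is the projection to the summand $T^n$, so $\chi(d(v))=\chi(v)$ for $v\in V$, and
$$d(bv)=d(b)d(v)\qquad(b\in B_r,\ v\in V).\tag a$$
The homomorphisms $d|_{B_r}$ and $d|_V$ are both invariant under conjugation by $C$. Together with (a), this gives:

(b) {\it The map $d:Q\to T_r$ is invariant under conjugation by $C$, and its restriction to $P$ is a homomorphism.}

\subhead 1.5\endsubhead
For a closed connected subgroup $H$ of $G_r$ containing $P$, put
$$\Cal X_H=\{(Px,g)\in(P\backslash H)\times H;\ xgx^{-1}\in P\}.$$
On this variety, and on the similar ones below, $\pi$ denotes the projection to $g$ and $h$ denotes the map to $T_r$ given by $d(xgx^{-1})$. Here $h$ is well defined by 1.4(b). Define
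$$K_H=\pi_!h^*\Cal F[\dim H]\in\Cal D(H),\qquad K=K_{G_r}.$$
In the setting of \cite{L3}, $K$ is a shift of the complex of \cite{L3, 1.4}. At the other extreme, $K_P=(d|_P)^*\Cal F[\dim P]$. So by 0.3(b):

(a) {\it $K_P$ is a simple perverse sheaf on $P$.}

\head 2. The simplicity of $K$\endhead

\subhead 2.1\endsubhead
Let $P\subset H'\subset H$ be closed connected subgroups of $G_r$. Suppose we are given a vector space $E$, a morphism of varieties $e:E\to H$ and a closed imbedding $\mu:H'\backslash H\to E^*$ such that, for all $x\in H$ and $Y\in E$,
$$xe(Y)x^{-1}\in U^mV\qquad\text{and}\qquad\chi(d(xe(Y)x^{-1}))=\mu(H'x)(Y).\tag a$$
(Note that $U^mV\subset P$ and $d(U^mV)=T^n$.) We prove:

(b) {\it If $K_{H'}$ is simple perverse, then so is $K_H$.}

Let $Z=\{(H'x,g)\in(H'\backslash H)\times H;\ xgx^{-1}\in H'\}$. Define $\sigma:\Cal X_H\to Z$ by $\sigma(Px,g)=(H'x,g)$, and put $M=\sigma_!h^*\Cal F[\dim H]$. There is a cartesian diagram
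$$\CD
H\times\Cal X_{H'}@>\tilde\tau>>\Cal X_H\\
@V{1\times\pi}VV @VV{\sigma}V\\
H\times H'@>\tau>>Z
\endCD$$
with $\tau(x,g')=(H'x,x^{-1}g'x)$ and $\tilde\tau(x,Py,g')=(Pyx,x^{-1}g'x)$. Since $h\tilde\tau(x,Py,g')=h(Py,g')$, base change gives
$$\tau^*M[\dim H']\cong\bar{\bold Q}_l[\dim H]\boxtimes K_{H'}.$$
The map $\tau$ is a principal $H'$-bundle, so $M$ is simple perverse by 0.3(b). Now $j=\mu\times1:Z\to E^*\times H$ is a closed imbedding. By 0.3(b),(c), the complex $\Phi(j_!M)$ on $E\times H$ is simple perverse. Base change and the projection formula give
$$\Phi(j_!M)\cong(1\times\pi)_!\bigl((\bar{\bold Q}_l\boxtimes h^*\Cal F)\otimes\Cal L_\phi\bigr)[\dim H+\dim E],\tag c$$
where $\phi$ is the function $(Y,Px,g)\mapsto\mu(H'x)(Y)$ on $E\times\Cal X_H$.

We now identify this complex with a pull-back of $K_H$. By (a), the conditions $xgx^{-1}\in P$ and $xge(Y)x^{-1}\in P$ are equivalent. Hence the diagram
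$$\CD
E\times\Cal X_H@>\tilde a>>\Cal X_H\\
@V{1\times\pi}VV @VV{\pi}V\\
E\times H@>a>>H
\endCD$$
with $a(Y,g)=ge(Y)$ and $\tilde a(Y,Px,g)=(Px,ge(Y))$ is cartesian. As $d|_P$ is a homomorphism,
$$h\tilde a(Y,Px,g)=h(Px,g)\,d(xe(Y)x^{-1}).$$
By (a) and 1.2(a), it follows that $\tilde a^*h^*\Cal F\cong(\bar{\bold Q}_l\boxtimes h^*\Cal F)\otimes\Cal L_\phi$. So (c) becomes
$$\Phi(j_!M)\cong a^*K_H[\dim E].$$
Up to an automorphism of $E\times H$, the map $a$ is the projection to $H$. Therefore $K_H$ is simple perverse by 0.3(b), which proves (b).

\subhead 2.2\endsubhead
We pass from $P$ to $S$:

(a) {\it $K_S$ is a simple perverse sheaf on $S$.}

For even $r$ this is 1.5(a). Let $r=2m+1$. We apply 2.1 with $H'=P$, $H=S$ and $E=\frak n$. Choose parametrizations $u_\alpha$ of the positive root subgroups, with tangent vectors $Y_\alpha$, and put
$$e\Bigl(\sum_\alpha c_\alpha Y_\alpha\Bigr)=\prod_\alpha u_\alpha(c_\alpha\epsilon^m),$$
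the product being taken in a fixed order. Then $e(Y)\in U^m$ has leading term $Y$.

We have $S=PG^m$ and $P\cap G^m=B^mG^{m+1}$, so the leading term identifies $P\backslash S$ with $\frak g/\frak b$. Define a linear map
$$\mu:\frak g/\frak b\to\frak n^*,\qquad\mu(X)(Y)=f([X,Y]).$$
It is well defined because $f(\frak n)=0$. It is injective, hence a closed imbedding. Indeed, any $X\in\frak n^-$ satisfies $f([X,\frak n^-\oplus\frak t])=0$, so $\mu(X)=0$ forces $X=0$ by 1.2(b).

If $x\in G^m$ has leading term $X$, then by 1.1(a),
$$xe(Y)x^{-1}=e(Y)(1+\epsilon^{r-1}[X,Y]).$$
This element lies in $U^mV$, and $\chi\circ d$ takes the value $f([X,Y])$ on it. Conjugation by $T_r$ preserves $U^mV$ and $d$, so 2.1(a) holds for all $x\in S=T_rG^m$. Now (a) follows from 1.5(a) and 2.1(b).

\subhead 2.3\endsubhead
Next we apply 2.1 with $H'=S$, $H=G_r$ and $E=V$. We take $e$ to be the inclusion and $\mu(Sx)=\chi_x$, which is a closed imbedding by 1.3(a). Condition 2.1(a) holds because $V$ is normal and $\chi\circ d=\chi$ on $V$. From 2.2(a) and 2.1(b) we obtain:

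(a) {\it $K$ is a simple perverse sheaf on $G_r$.}

\head 3. A comparison of $L$ with $K$\endhead

\subhead 3.1\endsubhead
In this section we prove:

(a) $L[r\Delta]\cong K$.

Consider the variety
$$\Cal Y=\{(Cx,g)\in(C\backslash G_r)\times G_r;\ xgx^{-1}\in Q\}.$$
By 1.4(b), the map $h(Cx,g)=d(xgx^{-1})$ is well defined on $\Cal Y$. We shall compute the resulting complex $J=\pi_!h^*\Cal F\in\Cal D(G_r)$ in two ways.

Let $D$ be either $B_r$ or $P$. The map $\pi:\Cal Y\to G_r$ factors through the natural map
$$\rho:\Cal Y\to\Cal Y_D=\{(Dx,g)\in(D\backslash G_r)\times G_r;\ xgx^{-1}\in Q\},$$
which is smooth with fibres $C\backslash D$. These fibres are affine spaces of dimension $\nu$, since $C\backslash B_r\cong\Lambda$ by 1.3(a) and $C\backslash P\cong V^-$.

Let $\Cal Y_D^0\subset\Cal Y_D$ be the closed subvariety where $xgx^{-1}\in D$. It is $\tilde G_r$ if $D=B_r$, and $\Cal X_{G_r}$ if $D=P$. On $\rho^{-1}(\Cal Y_D^0)$, the map $h$ is the composition of $\rho$ with the map $h$ of $\Cal Y_D^0$. So 0.3(a) and the projection formula give:

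(b) {\it The restriction of $\rho_!h^*\Cal F$ to $\Cal Y^0_D$ is $h^*\Cal F[-2\nu]$.}

\subhead 3.2\endsubhead
We now prove:

(a) {\it $\rho_!h^*\Cal F$ vanishes outside $\Cal Y_D^0$.}

Fix $(Dx,g)\in\Cal Y_D-\Cal Y_D^0$. Write $xgx^{-1}=bv$ with $b\in B_r$ and $v\in V$, so that $bv\notin D$. Identify $C\backslash D$ with the fibre of $\rho$ by $Cy\mapsto(Cyx,g)$. Then $h$ becomes $Cy\mapsto d(ybvy^{-1})$. By 0.3(a), it suffices to show that on this fibre $h^*\Cal F\cong\Cal L_\phi$ for a nonconstant affine linear function $\phi$.

Let $D=B_r$. For $y\in B_r$, 1.4(a) gives
$$d(ybvy^{-1})=d(b)\,d(yvy^{-1}).$$
By 1.2(a) we can take $\phi(Cy)=\chi_y(v)$. Under $C\backslash B_r\cong\Lambda$ this is the affine linear function $\xi\mapsto\xi(v)$. It is nonconstant, because $bv\notin B_r$ means that $v\notin B^n$.

Let $D=P$. We may take $y\in V^-$. As $V$ is abelian, 1.4(a) gives
$$d(ybvy^{-1})=d(bv)\,d(b^{-1}yb\,y^{-1}).$$
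By 1.2(a) we can take $\phi$ to be the restriction to $V^-$ of the linear form $\chi_{b^{-1}}-\chi$. Since $bv\notin P$, we have $b\notin C$. So by 1.3(a) this form is nonzero and vanishes on $B^n$. Hence it is nonzero on $V^-$. This completes the proof of (a).

\subhead 3.3\endsubhead
By 3.1(b) and 3.2(a), $\rho_!h^*\Cal F$ is the extension by zero of the complex $h^*\Cal F[-2\nu]$ on $\Cal Y_D^0$. Taking direct images to $G_r$, we get $J\cong L[-2\nu]$ from $D=B_r$, and $J\cong K[-r\Delta-2\nu]$ from $D=P$. This proves 3.1(a). Combining it with 2.3(a), we obtain the theorem.

\proclaim{Theorem 3.4} Let $r\ge2$ and let $\Cal F$ be a local system of rank $1$ on $T_r$ which is generic in the sense of 1.2. Then the complex $L[r\Delta]$ on $G_r$ is perverse and simple.
\endproclaim

By 1.2, this applies to the local systems of \cite{L3}. The cases $r=2,4$ give \cite{L3, Theorem 4.7(a)}. The case $r=3$ gives \cite{L3, Theorem 4.7(b)}, together with the vanishing of ${}^pH^i(L[3\Delta])$ for $i<0$.

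\Refs
\widestnumber\key{BBD}

\ref\key BBD\by A. Beilinson, J. Bernstein and P. Deligne\paper Faisceaux pervers\jour Ast\'erisque\vol100\yr1982\endref

\ref\key BC\by R. Bezrukavnikov and C. Chan\paper Generic character sheaves on parahoric subgroups\paperinfo arXiv:2401.07189\endref

\ref\key Bo\by A. Borel\book Linear algebraic groups\bookinfo second edition, Graduate Texts in Math. 126\publ Springer\yr1991\endref

\ref\key BD\by M. Boyarchenko and V. Drinfeld\paper Character sheaves on unipotent groups in positive characteristic: foundations\jour Selecta Math.\vol20\yr2014\pages125--235\endref

\ref\key Ch\by Z. Chen\paper Generic character sheaves on reductive groups over a finite ring\paperinfo arXiv:1604.02016\endref

\ref\key Ge\by P. G\'erardin\book Construction de s\'eries discr\`etes $p$-adiques\bookinfo Lecture Notes in Math. 462\publ Springer\yr1975\endref

\ref\key INY\by A. B. Ivanov, S. Nie and Z. Yu\paper An alternative construction of character sheaves on parahoric subgroups\paperinfo arXiv:2509.18442\endref

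\ref\key Ki\by D. Kim\paper A comparison of two complexes\paperinfo arXiv:1603.03845\endref

\ref\key La\by G. Laumon\paper Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil\jour Publ. Math. IH\'ES\vol65\yr1987\pages131--210\endref

\ref\key L1\by G. Lusztig\paper Green polynomials and singularities of unipotent classes\jour Adv. Math.\vol42\yr1981\pages169--178\endref

\ref\key L2\by G. Lusztig\paper Character sheaves and generalizations\inbook The unity of mathematics\bookinfo Progr. Math. 244\publ Birkh\"auser\yr2006\finalinfo arXiv:math/0309134\endref

\ref\key L3\by G. Lusztig\paper Generic character sheaves on groups over $\bold k[\epsilon]/(\epsilon^r)$\inbook Categorification and higher representation theory\bookinfo Contemp. Math. 683\publ Amer. Math. Soc.\yr2017\finalinfo arXiv:1508.05015\endref

\endRefs
\enddocument
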